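\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\bI}{\mathbb{I}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\pmin}{p_{\min}}
\newcommand{\pmax}{p_{\max}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\life}{life}

\title{Tight Adaptive Bounds for Convex Hulls of Shuffled Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar convex hull can be easy to compute because the input is partly sorted, or because many points lie in a few triangles inside the hull. Van der Hoog, Rotenberg, and Rutschmann showed that one algorithm exploits both effects optimally, provided that the sorted subsequences lie in pairwise disjoint triangles.

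We remove this geometric hypothesis. Partition a point set arbitrarily, order each part along a simple polygonal curve, and shuffle the parts. The curves may cross each other in any way, and the algorithm is not told the partition. We give a Las Vegas algorithm that computes the convex hull, with a witness for every interior point, in expected time $O(n(1+H))$. Here $H$ is an entropy that charges each point for the cheaper of two descriptions: its curve or its triangle. We prove a matching lower bound for every point set and every partition, also against randomized algorithms. In particular, a shuffle of $k\ge 2$ unknown simple chains takes $O(n\log k)$ expected time. A deterministic version of the algorithm is optimal up to an additive $O(n\log\log n)$.
\end{abstract}

\section{Introduction}

An \emph{adaptive} algorithm is faster on inputs that already contain some order. For sorting, this order is often described by a partition of the input into sorted subsequences. Three kinds of partition are common:
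\begin{itemize}[noitemsep]
\item \emph{runs}, which are contiguous in the input;
\item \emph{dual runs}, which are contiguous in the output;
\item \emph{shuffled sequences}, which need not be contiguous in either~\cite{LP94,BN13}.
\end{itemize}
The third kind contains the other two, and it is well understood. Insertion sort with the dictionary of~\cite{BCDI07} matches the minimum entropy of a partition into monotone subsequences~\cite{HRR26}. This paper establishes the corresponding result for planar convex hulls.

\subparagraph{Adaptive convex hull algorithms.}
For convex hulls, the natural analogue of a sorted sequence is a simple polygonal chain, whose hull can be computed in linear time~\cite{Mel87}. Levcopoulos, Lingas, and Mitchell~\cite{LLM02} use $O(n\log k)$ time when the input is a \emph{concatenation} of $k\geq 2$ simple chains. Barbay and Ochoa~\cite{BO17} refine this bound using the sizes and relative positions of the chains. These are the geometric versions of runs. In a different direction, Aghamolaei et al.~\cite{A26} use $O(n\log^\varepsilon n)$ expected time under the promise that the hull vertices appear in sorted order. They show that this promise cannot be verified in $o(n\log n)$ time.

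\subparagraph{Combining order and geometry.}
A hull can also be easy regardless of the input order. Afshani, Barbay, and Chan~\cite{ABC17} capture this by \emph{structural entropy}, which they show is matched by a variant of the Kirkpatrick--Seidel algorithm~\cite{KS86}. Eppstein, Goodrich, Illickan, and To~\cite{EGIT25} stop that recursion on sorted subproblems, and bound the running time by their \emph{range partition entropy}.

The work closest to ours is by van der Hoog, Rotenberg, and Rutschmann~\cite{HRR25}. They fix a point set and a cover by \emph{pairwise disjoint triangles}, and consider all inputs in which the points of each triangle appear sorted. They prove that the algorithm of~\cite{EGIT25} is optimal on each such family of inputs~\cite[Theorem~3]{HRR25}. They also allow a simple chain in each triangle~\cite[Section~4.4]{HRR25}. This is the geometric version of dual runs.

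Neither line of work handles even two shuffled chains. Let $p_0,\dots,p_{n-1}$ lie in this order on a parabola, where $4$ divides $n$. Put $p_i$ at position $i$ for even $i$, and put $p_{(i+n/2) \bmod n}$ at position $i$ for odd $i$. The even positions form a simple chain, and so do the odd ones. However, no four consecutive positions form a simple chain. Moreover, every sorted subproblem in~\cite{EGIT25} has constant size, so that algorithm takes $\Theta(n\log n)$ time.

\subparagraph{Contribution.}
We drop the triangles and their disjointness. Fix any point set $P$ and any partition $R$ of $P$ into simple chains, and consider all shuffles of these chains. We determine the complexity of this family of inputs up to a constant factor. A single algorithm, which knows neither $P$ nor $R$, attains it for all $P$ and $R$. On the example above it takes linear time.

The algorithm is randomized, and the lower bound covers randomized algorithms. Our deterministic algorithm loses an additive $O(n\log\log n)$, and we do not know whether this loss can be avoided.

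\subparagraph{Techniques.}
Our algorithm never finds the chains. It only benefits from the fact that disjoint pieces of one chain cannot cross. In Section~\ref{sec:merge} we use this fact to merge the hulls of input blocks of polylogarithmic size. The recursion builds on the slope-based pruning of Chan, Snoeyink, and Yap~\cite{CSY97} and the merging algorithm of~\cite{BO17}. In Section~\ref{sec:locate} we use the same fact to show that the locations of the vertices of a chain in a convex polygon have a short description. As in Fredman's sorting theorem~\cite{Fre76}, a short description yields a fast search. We precompute this search for tiny blocks, in the manner of~\cite{PR02,Opl24}. Section~\ref{sec:algo} combines the two tools by random sampling~\cite{CS89}. The lower bound in Section~\ref{sec:lower} follows witnesses towards the hull, like the downdrafts of~\cite{HRR25c,HRR25}, but it replaces their counting argument by a random staggering of the chains.

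\section{Entropy, Optimality and Theorems}
\label{sec:results}

\subparagraph{Model of computation.}
We use the model of~\cite{HRR25c,HRR25}. The input is an array $I$ that stores a set $P$ of $n$ points, with distinct $x$-coordinates and no three on a line. The output lists the indices of the hull vertices in cyclic order, starting from the leftmost one. For every other point, it gives a \emph{witness}: the indices of three points whose triangle contains it in its interior. Our algorithms run on the Real RAM. The lower bound only assumes that an algorithm is always correct and that, once its random bits are fixed, it is a decision tree of constant degree. Logarithms have base~$2$.

\subparagraph{Universes.}
A \emph{universe} is a set of inputs. The \emph{universal running time} of an algorithm is its maximum expected running time over the universe. An algorithm is \emph{universally optimal} for a family of universes if, on each of them, no algorithm beats it by more than a fixed constant factor.

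\begin{definition}
A \emph{chain partition} $R$ of $P$ is a partition into ordered sets, called \emph{chains}, such that the points of each chain form a simple polygonal curve in their order. The universe $\bI_{P,R}$ consists of all arrays that store $P$ and contain every chain as a subsequence.
\end{definition}

\subparagraph{Entropy.}
A \emph{structural partition}~\cite{ABC17} is a partition $T$ of $P$ in which every part lies in a closed, possibly degenerate, triangle inside $\CH(P)$. We write $R(p)$ and $T(p)$ for the parts that contain $p$.

\begin{definition}
Given $R$ and $T$, the \emph{cost} of a point $p$ and the \emph{joint entropy} of $(P,R)$ are
\[
c(p):=\log\frac{n}{\max\{|R(p)|,\,|T(p)|\}}
\qquad\text{and}\qquad
H(P,R):=\min_T\ \frac1n\sum_{p\in P}c(p).
\]
\end{definition}

\subsection{Our results}

\begin{theorem}\label{thm:main}
There is a Las Vegas convex hull algorithm such that, for every point set $P$ and every chain partition $R$ of $P$:
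\begin{enumerate}[(i),noitemsep]
\item its expected running time on every $I\in\bI_{P,R}$ is $O(n(1+H(P,R)))$;
\item every Las Vegas algorithm needs expected time $\Omega(n(1+H(P,R)))$ on some $I\in\bI_{P,R}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:det}
There is a deterministic convex hull algorithm that, for all $P$ and $R$, runs on every $I\in\bI_{P,R}$ in time $O(n(\log\log n+H(P,R)))$.
\end{theorem}

\subparagraph{Implications.}
Optimality on the universes $\bI_{P,R}$ implies optimality on every union of them. Each universe in~\cite[Theorem~3 and Section~4.4]{HRR25} is such a union, taken over the permitted orders inside the triangles. The same holds for the universes given by run lengths. On points in convex position, our algorithm is thus both run-length optimal and dual run-length optimal. To retain the worst-case guarantee of~\cite{EGIT25} as well, one can run the two algorithms side by side.

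Part (i) holds simultaneously for all $R$ with $I\in\bI_{P,R}$. The minimum of $H(P,R)$ over these $R$ is at most the range partition entropy of $I$: put the sorted parts of a range partition into $R$ and the other parts into $T$, and complete both with singletons. Finally, a shuffle of $k$ simple chains with $h$ hull vertices takes $O(n(1+\log\min\{k,h\}))$ expected time.

\section{The Lower Bound}
\label{sec:lower}

Fix $P$ and $R$, with $n\ge3$. We first replace the minimum over $T$ by an explicit quantity.

Level $0$ has one vertical \emph{slab}, the whole plane. To obtain level $i+1$, split every level-$i$ slab with at least two points by a vertical line that avoids $P$ and divides these points evenly. A level-$i$ slab then has at most $\lceil n/2^i\rceil$ points. Let $Q_i$ be the polygon spanned by the leftmost point, the rightmost point, and all hull edges that cross a boundary of a level-$i$ slab. A \emph{level-$i$ cap} is the part of $\CH(P)$ strictly beyond one edge of $Q_i$. For the segment $Q_0$ we count both sides. Every nonempty cap lies in one slab of its level, and caps of different levels are nested or disjoint.

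Let $d(p)$ be the largest $i$ with $p\notin Q_i$, or $0$ if there is none. Put
\[
k(p):=\min\{d(p),\ \lfloor\log(n/|R(p)|)\rfloor\}.
\]

\begin{lemma}\label{lem:depth}
$nH(P,R)\le 2\sum_p k(p)+O(n)$.
\end{lemma}
\begin{proof}
The polygon $Q_{i+1}$ has at most $2^{i+2}$ more vertices than $Q_i$. Hence $2^{i+2}$ triangles inside $\CH(P)$ cover all points with $d(p)=i$. Let $T$ group the points by $d(p)$ and by their triangle, and put $e_p=n4^{-d(p)}/|T(p)|$. Then $\sum_p e_p\le\sum_i 2^{i+2}4^{-i}n=8n$. Moreover, $\log(n/|T(p)|)=2d(p)+\log e_p\le 2d(p)+e_p$. Thus $c(p)\le 2k(p)+1+e_p$.
\end{proof}

\begin{lemma}\label{lem:decode}
Given $P$, a correct output for $I$, and $O(n)$ further bits, one can name for every position $t$ a slab of level $d(I[t])$ or higher that contains a hull vertex and lies in the level-$d(I[t])$ slab of $I[t]$.
\end{lemma}
\begin{proof}
We name a hull vertex in that slab, which determines its slabs at all levels. If $d(I[t])=0$, any hull vertex will do. Now let $p$ be an interior point with $d(p)\geq1$, and consider its cap of level $d(p)$. Some corner of the witness of $p$ is strictly farther beyond the edge of this cap than $p$ is. Call this corner the parent of $p$. The further bits record $-$ for every position $-$ which corner is the parent, or that there is none.

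The parent lies in the same cap. So it either has a larger value of $d$, or has the same value and is farther beyond the same edge. Following parents from $p$ therefore ends at a hull vertex in the cap of $p$. The list of hull indices tells us which point of $P$ this is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
We draw a random input. For each chain $r$, let $w_r=\lfloor n/|r|\rfloor$ and pick a uniform offset $\theta_r\in\{0,\dots,n-1\}$. The $i$'th point $p$ of $r$ picks a uniform \emph{slot} $\tau(p)$ from
\[
S_p=\{\theta_r+(i-1)w_r+1,\ \dots,\ \theta_r+iw_r\}\subseteq\{1,\dots,2n\}.
\]
All choices are independent. Let $I$ list $P$ by slot, breaking ties by $x$-coordinate. Then $I\in\bI_{P,R}$. The \emph{label} of $p$ consists of $k(p)$ and the level-$k(p)$ slab of $p$. At most $2n/2^{k(p)}$ points have this label. Let $\Lambda$ be the multiset of the $n$ pairs (slot, label), and let $\Ent$ denote Shannon entropy.

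Given $\Lambda$ and $\theta$, there are at most $z_p$ candidates for $\tau(p)$, where $z_p$ counts the points that have the label of $p$ and a slot in $S_p$. In the chain $r=R(p)$, only $p$ has a slot in $S_p$. A point of another chain has one with probability at most $w_r/n$. Since $2^{k(p)}\le w_r$, we get $\bE z_p\le 1+2w_r/2^{k(p)}\le 3w_r/2^{k(p)}$. By Jensen's inequality,
\[
\Ent(\Lambda\mid\theta)=\Ent(\tau\mid\theta)-\Ent(\tau\mid\Lambda,\theta)
\ge\sum_p\bigl(\log w_{R(p)}-\bE\log z_p\bigr)\ge\sum_p k(p)-n\log3 .
\]

Now fix the random bits of an algorithm. By Lemma~\ref{lem:decode}, we can recover $\Lambda$ from its output if we are also given the $O(n)$ bits of that lemma, the multiset of slots ($3n$ bits), and the sequence $k(I[1]),\dots,k(I[n])$. A prefix code writes this sequence in $O(n+\sum_p\log(1+k(p)))\le\frac12\sum_pk(p)+O(n)$ bits. So the output has entropy at least $\frac12\sum_pk(p)-O(n)$. The expected depth of a decision tree is at least a constant times the entropy of its output. Every algorithm also needs $\Omega(n)$ time. Averaging over the random bits and applying Lemma~\ref{lem:depth} finishes the proof.
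\end{proof}

\section{Merging the Hulls of Blocks}
\label{sec:merge}

From now on we compute the upper hull, from the leftmost point $\pmin$ to the rightmost point $\pmax$. A \emph{witness} for $p$ is now a segment between two input points that passes strictly above $p$. The lower hull is symmetric. An interior point lies in the convex hull of its upper and lower witness, which gives a triangle in constant time. We assume that $n$ exceeds a large constant.

A \emph{list} is an array of points that forms its own upper hull. This section proves the following.

\begin{theorem}\label{thm:merge}
Let an array $J$ of $n$ points be cut into blocks of $B$ consecutive positions, where $\log^{10}n\le B\le n/\log n$. We are given, for each block, a list of some of its points. Let $X$ be the union of these lists. We are also given a list $E$ of at most $B$ points that is disjoint from $X$. Suppose that the upper hull $U$ of $X\cup E$ has both endpoints in $E$, and that all points of $J$ lie on or below $U$.

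Then we can deterministically compute $U$, and witnesses for the other points of $X\cup E$, in $O(\cC)$ time, where $\cC=n+\sum_{p\in X}c(p)$. Here $c$ may be defined by any chain partition $R$ of which $J$ is a shuffle, and any partition $T$ of $J$ whose parts lie in triangles on or below $U$.
\end{theorem}

The chains in this theorem run through all of $J$, including points that the algorithm is not given.

\subsection{The algorithm}

A node $v$ of the recursion is a pair $(a,a')$ of vertices of $U$. Its \emph{cap} $C_v$ is the set of points on or below $U$ and strictly above the line $aa'$. The node receives $m_v$ points of $C_v$, including all vertices of $U$ in $C_v$. They are organized into lists that we call \emph{fragments}. If $m_v=0$, then $aa'$ is an edge of $U$. The root has depth $0$ and consists of the endpoints of $U$. It receives the part of each given list that lies above its line.

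Every fragment, except for pieces of $E$, has a \emph{class} $j\ge0$, which is initially $0$. Put
\[
B_j=B^{2^j},\qquad g_j=B_j^{1/10},\qquad \Delta_j=4\lceil\log_{7/6}B_j\rceil .
\]
The \emph{$j$-windows} cut $J$ into intervals of $B_j$ positions. A fragment of class $j$ lies in one $j$-window, and it is \emph{small} if it has at most $g_j$ points. A node with $m_v>0$ does the following.

\begin{enumerate}
\item \emph{Promote.} For each $j$, take the class-$j$ fragments whose points first belonged to a small class-$j$ fragment $\Delta_j$ levels above $v$. Group these points by $(j+1)$-window. Replace each group by its upper hull, which is a new fragment of class $j+1$.
\item \emph{Choose a slope.} For this node only, join the one-point fragments in pairs, leaving at most one over. Call the pairs and the longer fragments \emph{bundles}. The \emph{middle edge} of a bundle divides its points as evenly as possible. Let $\sigma$ be the median slope of the middle edges. At odd depth, weigh each bundle by its size. If there is no bundle, let $\sigma$ be the slope of $aa'$.
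\item \emph{Find a pivot.} In each bundle $F$, and in the leftover fragment, maximize $y-\sigma x$. Let $F^-$ be the prefix that ends at the first maximizer, and let $F^+$ be the suffix that starts at the last one. Let $w$ maximize $y-\sigma x$ over all these points together with $a$ and $a'$.
\item \emph{Split.} The left child $(a,w)$ receives the part of each $F^-$ strictly above the line $aw$. The right child $(w,a')$ receives the part of each $F^+$ strictly above the line $wa'$. Pieces keep their class. If $w\in\{a,a'\}$, then one child is absent and we regard its cap as empty.
\end{enumerate}

Let $f_v$ be the number of fragments at $v$ after Step~1, and let $Y_j$ be the set of points that are promoted out of class $j$.

\begin{lemma}\label{lem:basic}
The algorithm is correct and takes $O(n+\sum_vf_v+\sum_j\Delta_j|Y_j|)$ time. There are $O(n)$ nodes. A child of a node $v$ of odd depth receives at most $\frac67m_v$ points.
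\end{lemma}
\begin{proof}
The pivot $w$ is a vertex of $U$. Consider a point $p\in F$ to the left of $w$ that Step~4 discards. If $p\in F^-$, then $aw$ is a witness. Otherwise, $p$ lies between the first maximizer $z$ of $F$ and $w$, so $zw$ is a witness. Points to the right of $w$ are symmetric, and Step~1 finds witnesses by Graham scan.

If the middle edge of $F$ has slope at least $\sigma$, then the points to its left are not in $F^+$. These are at least a third of $F$. The symmetric statement holds for slopes at most $\sigma$. Let $m\le m_v$ points remain after Step~1. Then each child receives at most $m-1$ points, and at odd depth at most $m-(m-1)/6$ points. The smaller of these numbers is at most $\frac67m$. Each node also removes a point, either as a pivot or with a witness, so there are $O(n)$ nodes.

In Step~1 we group points through an array indexed by window and sort each group. This costs $O(\Delta_j)$ per point. Step~2 takes $O(f_v)$ time. In Step~3 we use exponential search from both ends of $F$. This divides $F$ into a prefix and a suffix, of sizes $s_1$ and $s_2$, in $O(\log(2+\min\{s_1,s_2\}))$ time. Apart from $O(1)$ per fragment and node, these costs sum to $O(s)$ over all descendants of a fragment of size $s$. In Step~4 the surviving part of $F^\pm$ is contiguous, so we find it by deleting points from both ends.
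\end{proof}

It follows that the recursion has $D=O(\log n)$ levels, and that a node of depth $i$ receives at most $2n(6/7)^{\lfloor i/2\rfloor}$ points. Let $\life(p)$ be the number of nodes that receive $p$, and put
\[
A:=\{p: |R(p)|\ge|T(p)|\}.
\]
Points outside $A$ are handled by an argument from~\cite{ABC17}. Caps of the same depth are disjoint, and a cap that meets a triangle contains one of its corners. So a part $S\in T$ meets at most three caps per depth. If $s$ of its points are in $X\setminus A$, their total life is at most $\sum_i\min\{s,6n(6/7)^{\lfloor i/2\rfloor}\}=O(s\log(n/|S|)+|S|)$. Hence
\begin{equation}\label{eq:life}
\sum_{p\in X\setminus A}\life(p)=O(\cC).
\end{equation}

\subsection{Curves and caps}

A polygonal curve \emph{visits} a cap if one of its vertices lies in the cap. A curve on or below $U$ that does not visit a cap is disjoint from it. The next lemma is our only use of simplicity in this section. Its proof uses the sampling method of~\cite{CS89}.

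\begin{lemma}\label{lem:curves}
Consider $N$ pairwise disjoint polygonal curves on or below $U$, and a sequence of disjoint caps ordered from left to right.
\begin{enumerate}[(a),noitemsep]
\item Let the caps form $S$ groups of consecutive caps, and let each cap be visited by at most $f$ curves. Then there are $O(N+fS)$ pairs of a curve and a group in which the curve visits some cap.
\item Let the caps form consecutive pairs. For a pair, let $\lambda$ curves visit only its first cap, $\rho$ only its second cap, and $\phi$ at least one. Summed over all pairs with $\phi>0$, we have $\sum\lambda\rho/\phi=O(N\log(2N))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $f\ge1$, sample each curve with probability $1/(2f)$. Keep the caps that are visited by exactly one sampled curve, and label them by this curve. The labels contain no subsequence $\gamma\gamma'\gamma\gamma'$ with $\gamma\neq\gamma'$. Otherwise, we could extend the two curves vertically to $U$ inside these four caps. This would give two disjoint connected sets below $U$ that join alternating points of $U$, which is impossible. A sequence on $k$ symbols without such an alternation has at most $2k$ maximal constant stretches. So the expected number of stretches is at most $N/f$.

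(a) If $f<1$ there is nothing to prove. For each pair of a curve and a group, fix one visited cap. With probability at least $1/(4f)$, this cap is labelled by this curve. The number of distinct pairs of a label and a group is at most the number of stretches plus $S$. So there are at most $4f(N/f+S)$ pairs.

(b) Fix a power of two $f$, and consider the pairs with $f/2<\phi\le f$. With probability at least $\lambda\rho/(8f^2)$, exactly two of the $\phi$ curves are sampled, of which one visits only the first cap and the other only the second. Then a new stretch starts inside this pair. Hence $\sum\lambda\rho/f\le8N$. Now sum over $f$.
\end{proof}

\subsection{Bounding the promotions}

\begin{lemma}\label{lem:promote}
$\sum_j\Delta_j|Y_j|=O(\cC)$.
\end{lemma}
\begin{proof}
A point $p\notin A$ contributes at most $\life(p)$, so we can apply~\eqref{eq:life}. If $p\in A$ and $|R(p)|<n/g_j$, then $\Delta_j=O(c(p))$. Since the $\Delta_j$ grow geometrically, all such $j$ together contribute $O(c(p))$. It remains to show that $Y_j$ has only $O(n/\sqrt{B_j})$ points in chains of size at least $n/g_j$. There are at most $g_j$ such chains.

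Consider such a point. Let $v$ be the first node at which it belongs to a small class-$j$ fragment, and let $u$ be the node that promotes it. By Lemma~\ref{lem:basic}, $1\le m_u\le m_v/B_j^2$. In particular $B_j^2\le 2n$, so there are $O(n/B_j)$ many $j$-windows. Let $\mu_u$ be the number of points of $J$ in $C_u$.

Nodes $u$ with $\mu_u>B_jm_u$ receive at most $n/B_j$ points per depth, and thus at most $Dn/B_j$ points overall.

For the other nodes, $\mu_u\le m_v/B_j$. Fix a chain, the depth of $v$, and an integer $i$ with $2^{i-1}<m_v\le2^i$. There are $S\le4n/2^i$ such nodes $v$. The pieces of the chain in the different $j$-windows are disjoint curves. Apply Lemma~\ref{lem:curves}(a) to these curves and the caps $C_u$, grouped by $v$, with $f=2^i/B_j$. It shows that the points in question come from $O(n/B_j)$ pairs of a $j$-window and a node $v$.

Each node on the path to $v$ creates at most one class-$j$ fragment per $j$-window. So each pair accounts for at most $Dg_j$ points in small fragments. Summing over chains, depths and $i$ gives $O(g_j^2\log^3n\cdot n/B_j)$ points. This is $O(n/\sqrt{B_j})$, because $\log n\le g_j=B_j^{1/10}$.
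\end{proof}

\subsection{Bounding the number of fragments}

We need a potential that measures how many different chains are present at a node. For a vector $\bx$ of nonnegative integers indexed by $R$, let $|\bx|=\sum_rx_r$ and
\[
\Psi(\bx):=\sum_{r\in R}\ \sum_{1\le i\le\log(8n/|r|)}\min\{x_r,\ 2^{-i}|\bx|\}.
\]

\begin{lemma}\label{lem:potential}
Raising $x_r$ by one increases $\Psi(\bx)$ by at least $0$ and at most $\log(n/|r|)+5$. Moreover,
\[
\Psi(\bx+\by)\ \ge\ \Psi(\bx)+\Psi(\by)+\tfrac18\min\{|\bx|,|\by|\}-\sum_r\min\{x_r,y_r\}.
\]
\end{lemma}
\begin{proof}
Each term of $r$ grows by at most $1$. A term of another chain $r'$ grows by at most $2^{-i}$, and only if $2^{-i}|\bx|<x_{r'}$. So the terms of $r'$ grow by at most $2x_{r'}/|\bx|$, which sums to at most $2$.

For the second claim, note that every term is superadditive. Assume $0<|\bx|\le|\by|$. The chains with $x_r\ge|\bx|\,|r|/(2n)$ carry at least half of $|\bx|$. For such a chain, choose $i$ with $x_r/4<2^{-i}|\bx|\le x_r/2$. Then $1\le i\le\log(8n/|r|)$. The term $(r,i)$ is at least $2\cdot2^{-i}|\bx|$ for $\bx+\by$, equal to $2^{-i}|\bx|$ for $\bx$, and at most $y_r$ for $\by$. Its surplus is thus at least $\max\{0,x_r/4-y_r\}\ge x_r/4-\min\{x_r,y_r\}$. Summing over these chains proves the claim.
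\end{proof}

\begin{lemma}\label{lem:fragments}
$\sum_vf_v=O(\cC)$.
\end{lemma}
\begin{proof}
Give each class-$0$ fragment a \emph{leader} among its points. When a fragment is split or trimmed, a piece that contains the leader keeps it, and any other piece picks a new one. So a point becomes a leader at most once. A point $p$ is \emph{good} if $p\in A$ and $|R(p)|\ge n/g_0$. A \emph{token} is a class-$0$ fragment with a good leader. Let $o_v$ count the fragments at $v$ that are not tokens.

\emph{The other fragments.} Pieces of $E$ contribute at most $BD=O(n)$ to $\sum_vo_v$. Fragments that are not small contribute at most $\sum_jDn/g_j=O(n)$. Small fragments of class $j\ge1$ contribute at most $\Delta_j|Y_{j-1}|$, which Lemma~\ref{lem:promote} covers. A leader $p$ that is not good leads a small class-$0$ fragment at no more than $\min\{\Delta_0,\life(p)\}$ nodes. If $p\in A$, then $\Delta_0=O(c(p))$, and otherwise we use~\eqref{eq:life}. Hence $\sum_vo_v=O(\cC)$.

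\emph{Reduction to tokens.} Let $z_v$ count the fragments at $v$ that are not passed intact to a child. Each of them loses a point or falls into two pieces, so $\sum_vz_v=O(n+\sum_j|Y_j|)=O(\cC)$. Let the vectors $\bx_v$ and $\by_v$ count, per chain, the leaders of tokens that go to the left and to the right child. At even depth, at least half of the bundles have a middle edge of slope at least $\sigma$. So at least $(f_v-1)/4$ fragments do not go intact to the right child. The same holds for the left child, and therefore
\[
f_v\le4\bigl(\min\{|\bx_v|,|\by_v|\}+o_v+z_v\bigr)+1 .
\]
A node of odd depth has at most as many fragments as its parent. It thus suffices to bound $\sum_v\min\{|\bx_v|,|\by_v|\}$.

\emph{Separating different chains.} Give each node the potential $\Psi$ of its vector of tokens, counted by the chain of the leader. By Lemma~\ref{lem:potential}, removing a token never increases $\Psi$, and a new good leader $p$ increases it by at most $c(p)+5$. We sum the inequality of that lemma over all nodes. The potentials telescope, and we obtain
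\[
\sum_v\min\{|\bx_v|,|\by_v|\}\ \le\ 8\sum_{p\in X\text{ good}}(c(p)+5)+8\sum_r\sum_v\min\{x_{v,r},y_{v,r}\}.
\]

\emph{Separating one chain.} We finish by showing that $\sum_v\min\{x_{v,r},y_{v,r}\}=O(|r|)$ for each chain with $|r|\ge n/g_0$. The pieces of $r$ in the different blocks are $N=O(n/B)$ disjoint curves. Define $\lambda_v,\rho_v,\phi_v$ as in Lemma~\ref{lem:curves}(b), for the caps of the two children of $v$. Let $\beta_v$ count the curves that visit both caps. The tokens at $v$ come from different blocks, so
\[
\min\{x_{v,r},y_{v,r}\}\le\beta_v+\sqrt{\lambda_v\rho_v}.
\]
The caps that one curve visits form a subtree, whose leaves contain different vertices of the curve. Hence $\sum_v\beta_v\le|r|$. At each depth, $\sum\phi_v\le|r|$. By Cauchy--Schwarz and Lemma~\ref{lem:curves}(b), applied once per depth,
\[
\sum_v\sqrt{\lambda_v\rho_v}\le\Bigl(\sum_v\frac{\lambda_v\rho_v}{\phi_v}\Bigr)^{1/2}\Bigl(\sum_v\phi_v\Bigr)^{1/2}
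=O\Bigl(\sqrt{DN\log n\cdot D|r|}\Bigr)=O\Bigl(|r|\sqrt{g_0\log^3n/B}\Bigr)=O(|r|).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:basic}, \ref{lem:promote} and~\ref{lem:fragments} prove Theorem~\ref{thm:merge}.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $B=\lceil\log^{10}n\rceil$ and $E=(\pmin,\pmax)$. Compute the upper hull of each block by sorting, in $O(n\log\log n)$ total time. Remove $\pmin$ and $\pmax$ from these lists and apply Theorem~\ref{thm:merge}.
\end{proof}

\section{Locating Points in Tiny Blocks}
\label{sec:locate}

To remove the $n\log\log n$ term, we need to handle the blocks without sorting them. Let $b=\lfloor(\log n)^{1/3}\rfloor$, and cut $I$ into \emph{tiny blocks} of $b$ consecutive positions. Fix a tiny block $W$ and a list $Q=(q_1,\dots,q_s)$ of $s\le2b$ input points from $\pmin$ to $\pmax$. A point \emph{sees} an edge of $Q$ if it lies strictly above its line. Put
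\[
Z:=b+\sum_{p\in W}(\text{number of edges of $Q$ that $p$ sees}).
\]

Let $p\in W$ be a point that is not a vertex of $Q$. A pair $(i,j)$ with $x(q_i)<x(p)<x(q_j)$ is \emph{final} for $p$ if $p$ lies below $q_iq_j$ or if $j=i+1$. A \emph{search} for $p$ starts with $(1,s)$ and continues until its pair is final. One \emph{step} picks a splitting index strictly between $i$ and $j$, and keeps the side that contains $x(p)$. A finished search has found either a witness for $p$, or the edge of $Q$ vertically below $p$.

\begin{theorem}\label{thm:locate}
After $o(n)$ preprocessing time, we can pick splitting indices in constant time per step such that the following holds. Advance the searches of the points of $W$ in any order, possibly abandoning some. Then, for every set $M$ of searched points that belong to one chain, the searches of $M$ take $O(|M|\log(2Z/|M|))$ steps in total.
\end{theorem}

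\subsection{A short description of the locations}

A \emph{guess} $h$ maps a set of $m\geq 1$ positions of the tiny block to indices in $\{1,\dots,2b\}$. To describe it, we number its domain by $1,\dots,m$ in any way. We then write $m$ and four sequences:
\begin{enumerate}[(1),noitemsep]
\item the domain, in increasing order;
\item the $m$ values of $h$, in nondecreasing order;
\item the numbers of the positions, in the order of (1);
\item the numbers of the positions, in an order along which $h$ is nondecreasing.
\end{enumerate}
Each sequence is written by its consecutive differences, in a prefix code that spends $O(\log(2+|z|))$ bits on an integer $z$. Sequences (1) and (2) take $O(m\log(2b/m))$ bits by concavity. Let $\ell(h)$ be the length of a shortest description of $h$. Kraft's inequality gives $\sum_h2^{-\ell(h)}\le1$.

\begin{lemma}\label{lem:code}
Let $M\subseteq W\setminus Q$ consist of $m\ge1$ points of one chain. We can assign a final pair to each point of $M$ such that every guess $h$ that selects one index from each of these pairs has $\ell(h)=O(m\log(2Z/m))$.
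\end{lemma}
\begin{proof}
Let $\gamma$ be the piece of the chain in $W$. Lift $Q$ by a tiny generic amount. This does not change the final pairs of the points of $M$, and does not increase $Z$.

\emph{A plane graph.} Draw $\gamma$ and $Q$. From each vertex of $Q$, draw a vertical \emph{wall} upwards, beyond all of $\gamma$. The walls divide the area above $Q$ into closed \emph{cells}. If $\gamma$ lies in the interior of one cell, join it to $Q$ by one extra edge. Then the drawing within each cell is connected. From each vertex of $\gamma$ below $Q$, draw a vertical \emph{ray} upwards until it meets $\gamma$ or $Q$. Placing a vertex at every intersection gives a plane graph $G$ of bounded degree.

Each edge of $\gamma$ crosses $Q$ at most twice. If it crosses the wall at $q_i$, then one of its endpoints sees an edge incident to $q_i$. So $G$ has $O(Z)$ vertices.

\emph{Assigning pairs.} A vertex of $\gamma$ in the cell above $q_iq_{i+1}$ gets the pair $(i,i+1)$. So does a crossing of $\gamma$ with this edge, and a vertex whose ray ends on this edge.

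Every other ray ends on a \emph{piece}, by which we mean the part of an edge of $\gamma$ that lies on or below $Q$. Pieces do not cross, so they have a linear order that is consistent with lying vertically above one another~\cite{GY80}. If the ray from an endpoint of a piece $e$ ends on a piece $e'$, then $e'$ is above $e$. We can therefore process the vertices so that, when the ray of $p$ ends on $e$, both endpoints of $e$ already have pairs. Each endpoint lies on or below the segment of its pair. So $p$ lies below the upper hull of these at most four vertices of $Q$. We give $p$ the edge of this hull above it as its pair.

For each index $i$, let $G_i$ be the union of the edges of $Q$ incident to $q_i$, the drawing in the cells above these edges, and, for each vertex of $\gamma$ below $Q$ whose pair contains $i$, its ray and the piece on which this ray ends, if any. By induction along the above order, $G_i$ is connected. It contains all points of $M$ whose pair contains $i$. A piece is added to $G_i$ only if $i$ occurs in the pair of one of its endpoints. So each edge of $G$ belongs to $O(1)$ of the graphs $G_i$.

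\emph{Two walks.} The curve $\gamma$ is a walk in $G$ that meets $M$ in the order of the positions. A second walk follows $Q$ and, at each $q_i$, tours a spanning tree of $G_i$. If we record $p\in M$ once during the tour of $G_{h(p)}$, this walk lists $M$ by nondecreasing $h$. Both walks use each edge $O(1)$ times.

\emph{The numbering.} We order the vertices of $G$ by recursive separators, as in~\cite{BBK03}. By the planar separator theorem~\cite{LT79}, any $k\geq 2$ vertices of a planar graph of bounded degree can be split into two sets of at least $k/3$ vertices, with $O(\sqrt k)$ edges between them. Split recursively, always listing one set before the other. For any $z\geq 1$, the splits of sets with more than $z$ vertices cut $O(Z/\sqrt z)$ edges in total. After removing these edges, each component lies within $z$ consecutive vertices of the order.

Number $M$ in this order. If two points that are consecutive in one of the walks have numbers that differ by at least $z$, then the walk uses a removed edge between them. So sequences (3) and (4) each have $O(\min\{m,Z/\sqrt z\})$ differences of absolute value at least $z$. Their length is
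\[
O\Bigl(m+\sum_{t\ge0}\min\{m,\,Z2^{-t/2}\}\Bigr)=O(m\log(2Z/m)).\qedhere
\]
\end{proof}

\subsection{Searching with weighted guesses}

We split at weighted medians, following Fredman~\cite{Fre76}. A guess concerns only some of the points, so we update the weights as for the \emph{specialists} of Freund, Schapire, Singer, and Warmuth~\cite{FSSW97}.

\begin{proof}[Proof of Theorem~\ref{thm:locate}]
Give each guess $h$ the initial weight $2^{-\ell(h)}$. Consider a step for a point $p$ with current pair $(i,j)$. A guess is \emph{awake} if it is defined at the position of $p$ and $i<h(p)<j$. Split at the weighted median of $h(p)$ over the awake guesses, or anywhere if their weight is zero. If the new pair is final, change no weights. Otherwise, double the weight of the awake guesses whose value is strictly inside the new pair, and set the weight of the other awake guesses to zero. The total weight never increases, so it stays at most $1$.

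Now fix an execution and a set $M$, and take the pairs of Lemma~\ref{lem:code}. Let $p\in M$ have the assigned pair $(i^*,j^*)$, and let $(i,j)$ be the last pair in its search that is not final. If $i^*\le i<j\le j^*$, then $(i,j)$ would be final, since $Q$ is concave. So $i^*$ or $j^*$ is strictly between $i$ and $j$, and we let $h(p)$ be this index. If the search is finished from the start, we pick either index.

The guess $h$ is awake in every step for a point of $M$. Each such step doubles its weight, unless it finishes a search. No other step changes its weight. So these searches take at most $|M|+\ell(h)=O(|M|\log(2Z/|M|))$ steps.

The splitting index depends only on $s$, on the position of the point, and on the history of the block. A history has at most $2b^2$ steps. Each step is given by a position, a side, and whether the search finished. So there are $2^{O(b^2\log b)}$ histories. We compute all code lengths by enumeration, and store the splitting indices for all histories in a trie. This takes $2^{O(b^2\log b)}=o(n)$ time. Each tiny block then keeps a pointer into the trie.
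\end{proof}

\section{The Convex Hull Algorithm}
\label{sec:algo}

Fix $I\in\bI_{P,R}$ and a structural partition $T$ that attains $H(P,R)$. In this section, $\cC=n+\sum_{p\in P}c(p)$, and again $A=\{p:|R(p)|\ge|T(p)|\}$. We need two standard facts.

The first is the Clarkson--Shor bound~\cite{CS89}. Let $V$ contain $\pmin$ and $\pmax$, and let $S$ contain each point of a disjoint set $X$ independently with probability $\rho\le1/2$. For an edge $e$ of the upper hull of $V\cup S$, let $\kappa_e$ count the points of $X$ that see $e$. Then
\begin{equation}\label{eq:cs}
\bE\sum_e\kappa_e^{\,t}=O\bigl(\rho^{-t}(|V|+\rho|X|)\bigr)\qquad\text{for }t\in\{1,2\}.
\end{equation}

The second is the log sum inequality. Cut $I$ into intervals $W$, with numbers $Z_W\ge|W|$ that sum to $\bar Z$. For every $M\subseteq A$,
\begin{equation}\label{eq:logsum}
\sum_W\sum_r|M\cap r\cap W|\log\frac{2Z_W}{|M\cap r\cap W|}
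\le\sum_r|M\cap r|\log\frac{2\bar Z}{|M\cap r|}
\le\cC+n\log\frac{2\bar Z}{n}.
\end{equation}
The last step uses $|M\cap r|\log(|r|/|M\cap r|)\le|r|$.

\subsection{Pruning large triangles}

A small block does not contain the corners of the triangles of $T$. Before working inside blocks, we therefore remove most points that lie in very large parts of $T$.

\begin{lemma}\label{lem:prune}
In $O(\cC)$ expected time we can find a list $E$ of $O(\sqrt b)$ points from $\pmin$ to $\pmax$, and a set $X\subseteq P\setminus E$, such that $\bE|X\setminus A|=O(\cC/\log b)$. All points outside $X\cup E$ lie below $E$ and receive witnesses.
\end{lemma}
\begin{proof}
Sample each point with probability $\sqrt b/n$, and repeat until the sample has at most $2\sqrt b$ points. Let $Q$ be the upper hull of the sample together with $\pmin$ and $\pmax$. Let $\kappa=\max_e\kappa_e$, counting over all of $P$. By~\eqref{eq:cs}, $\bE\sum_e\kappa_e=O(n)$ and $\bE\kappa=O(n/b^{1/4})$. Put $K=\lceil b^{1/10}\rceil$.

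We maintain a set $V$, initially the vertices of $Q$. Every other point starts a search in $Q$ within its tiny block, and is \emph{active} while this search is running. When a search finishes, the point is either deleted with a witness or \emph{stored}. A stored point is put into the \emph{bucket} of the edge below it. It is also put into the \emph{conflict list} of each edge that it sees, found by scanning in both directions from that edge. This takes $O(n)$ expected time overall.

\emph{Rounds.} We also maintain a concave polygonal line through vertices of the upper hull of $P$, initially the segment $\pmin\pmax$. All active points lie above it. We perform $\lceil\log K\rceil$ rounds. In a round, each active point first takes one step of its search. Then, for each edge of the line that has active points above it, we find the \emph{bridge} over their median $x$-coordinate. This is the upper hull edge of $P$ whose half-open $x$-range contains that coordinate. Its endpoints join the line and $V$, and are no longer active. We delete all active points below the new line. After the last round, we finish the remaining searches by ordinary binary search.

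\emph{Bridges.} We find a bridge by the iteration of Clarkson~\cite{Cla95}. Start with $V$ and the active points above the edge in question, and compute the bridge of this set in linear time~\cite{KS86}. The resulting line lies on or above $Q$. So every stored point above it sees one of the edges at a vertex of $Q$ closest to it. Add the conflict lists of these edges to the set, and repeat.

An endpoint of the true bridge is in the initial set or is stored. While the computed bridge is wrong, one of these endpoints lies above its line and is therefore added. So the third computation is correct. Beyond constant time per active point, a bridge costs $O(\sqrt b+\kappa)$. There are $O(K)$ bridges, which cost $O(n)$ in expectation.

\emph{Cost of the rounds.} Each point costs $O(1)$ per round in which it is active. This also pays for the final binary search, which takes $O(\log b)=O(\log K)$ time. A point of $A$ takes one search step per active round. By Theorem~\ref{thm:locate} and~\eqref{eq:logsum}, these points take $O(\cC+n\log(2\bar Z/n))$ steps, where $\bar Z\le n+b+\sum_e\kappa_e$. In expectation, this is $O(\cC)$. After round $i$, at most $n/2^i$ active points lie above each edge of the line, and each part of $T$ has points above at most three edges. As for~\eqref{eq:life}, the points outside $A$ thus cost $O(\cC)$.

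\emph{Pruning the stored points.} A bucket has at most $\kappa$ points. Greedily choose at most $K$ vertices of $Q$ that divide the buckets into groups of at most $n/K+\kappa$ points. Compute the bridges over these vertices as before, and add their endpoints to $V$. Let $Q'$ be the polygonal line through these endpoints, $\pmin$ and $\pmax$. Delete all stored points below $Q'$. This takes one test per point, except in the $O(K)$ buckets whose $x$-range contains a vertex of $Q'$. Those take $O(K^2\kappa)$ time, which is $O(n)$ in expectation.

Let $E$ be the upper hull of $V$, and let $X$ be the remaining stored points outside $V$. Every deleted point lies below a segment between two points of $V$, and thus below $E$.

At most $n/K+\kappa$ points of $X$ lie above each edge of $Q'$. So each part of $T$ has at most $3(n/K+\kappa)$ points in $X$. The parts of size at least $n/\sqrt K$ therefore contribute $O(n/\sqrt K)$ points in expectation. Every other point $p\in X\setminus A$ has $c(p)\ge\frac12\log K$. This gives the bound on $\bE|X\setminus A|$.
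\end{proof}

\subsection{The hull of a tiny block}

\begin{lemma}\label{lem:tiny}
Fix $E$ and $X$ as in Lemma~\ref{lem:prune}. Let $W$ be a tiny block, and put $m_r=|X\cap r\cap W|$. We can compute the upper hull of $E\cup(X\cap W)$, with witnesses, in $O(b+\sum_rm_r\log(2b/m_r))$ expected time.
\end{lemma}
\begin{proof}
Let $X_0=X\cap W$, and let $X_{i+1}$ contain each point of $X_i$ with probability $1/2$. Let $Q_i$ be the upper hull of $E\cup X_i$, which has at most $2b$ vertices. For $i=\lceil\log b\rceil$ we have $\bE|X_i|\le1$, and we compute $Q_i$ directly.

To obtain $Q_i$ from $Q_{i+1}$, we search for all points of $X_i\setminus X_{i+1}$ in $Q_{i+1}$ by Theorem~\ref{thm:locate}. We then sort the points above each edge, and run Graham scan. By~\eqref{eq:cs} with $\rho=1/2$ and $t=2$, sorting and scanning take $O(|E|+b/2^i)$ expected time. This sums to $O(b)$ over all $i$.

The points of $W\setminus X$ lie on or below $E$, so they see no edge of $Q_{i+1}$. By~\eqref{eq:cs} with $\rho=2^{-i-1}$ and $t=1$, the searches in $Q_{i+1}$ have $\bE Z=O(2^ib)$. In expectation, $2^{-i-1}m_r$ points of the chain $r$ are searched. The function $(m,Z)\mapsto m\log(2Z/m)$ is concave, so these points take $O(2^{-i}m_r(i+\log(2b/m_r)))$ expected steps. Now sum over $i$ and $r$.
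\end{proof}

\subsection{Combining the parts}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
Let $B$ be the smallest multiple of $b$ with $B\ge\log^{10}n$. Then $\log B=O(\log b)$ and $\log^{10}B\le b\le B/\log B$. The algorithm has four phases.
\begin{enumerate}[noitemsep]
\item Compute $E$ and $X$ by Lemma~\ref{lem:prune}.
\item Apply Lemma~\ref{lem:tiny} to every tiny block. The list of the block consists of its points of $X$ on the resulting hull.
\item Apply Theorem~\ref{thm:merge} to every block of $B$ positions, with the lists of its tiny blocks and $E$. The list of the block again consists of its points of $X$ on the resulting hull.
\item Apply Theorem~\ref{thm:merge} to all of $I$, with the lists of Phase~3 and $E$.
\end{enumerate}
An incomplete last block is handled by sorting, in $o(n)$ time. After Phases~2 and~3, every point of a block lies on or below the upper hull of $E$ and the list of that block. So the hypotheses of Theorem~\ref{thm:merge} hold in Phases~3 and~4. Every discarded point receives a witness.

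Phases~1 and~4 take $O(\cC)$ expected time. To analyze Phase~3, we use the restriction of $R$ to the block and the structural partition into singletons. Phases~2 and~3 then each take expected time
\[
O\Bigl(n+\sum_W\ \sum_{p\in X\cap W}\log\frac{2|W|}{|X\cap R(p)\cap W|}\Bigr),
\]
where $W$ ranges over the blocks of that phase. A point of $X\setminus A$ contributes $O(\log b)$, which is $O(\cC)$ in total expectation by Lemma~\ref{lem:prune}. The points of $X\cap A$ contribute $O(\cC)$ by~\eqref{eq:logsum} with $M=X\cap A$ and $Z_W=|W|$. The total expected time is thus $O(\cC)=O(n(1+H(P,R)))$, which matches the lower bound of Section~\ref{sec:lower}.
\end{proof}

\end{document}
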